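\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\jap}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Failure of Global Convergence for Energy Distance Flows in Four and Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Wasserstein gradient flow of the maximum mean discrepancy with kernel $-\abs{x}^q$, $0<q<2$, is widely used to transport one density to another, but it has been unknown whether smooth positive densities always reach their target. We prove that they need not when $d+q>4$, a range which contains the energy distance ($q=1$) in every dimension $d\geq4$. In our examples the initial density and the target are smooth, radial and comparable to each other, yet the solution collapses onto spheres at an exponential rate. We show that the threshold is sharp for radial equilibria: a stable one other than the target can exist if and only if $d+q>4$. The examples have heavy tails. For compactly supported data we prove that the same collapse can last for a time which grows like a power of the size of the support.
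\end{abstract}

\section{Introduction}

Maximum mean discrepancies (MMD) were introduced for two-sample testing \cite{Gretton}, and their gradient flows are now used for sampling and generative modeling \cite{Arbel,HWAH}. The energy kernels $K(x)=-\abs{x}^q$, $0<q<2$, are a popular choice because they have no bandwidth and act at all distances. The case $q=1$ gives the energy distance \cite{SzekelyRizzo}. Given a target probability density $\nu$ on $\R^d$, the flow is
\begin{subequations}\label{MMD}
\begin{align}
&\partial_t\mu+\nabla\cdot(\mu\vec v)=0\quad\text{in }(0,\infty)\times\R^d,\\
&\vec v=-\nabla K\ast(\mu-\nu).\label{vel}
\end{align}
\end{subequations}
Particles repel one another and are attracted to the target by the same law. Formally, \eqref{MMD} is the Wasserstein gradient flow of
\begin{equation}\label{energy}
\mathcal F(\mu)=\frac12\iint K(x-y)\,d(\mu-\nu)(x)\,d(\mu-\nu)(y),
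\end{equation}
which is a multiple of the squared $\dot H^{-s}$ norm of $\mu-\nu$, with $s=(d+q)/2$. We are interested in whether $\mu_t\to\nu$ for all regular data.

\medskip\noindent
In one dimension, convergence for $1\le q\le4/3$ was proved by Di Francesco, Fornasier, H\"utter and Matthes \cite{DFHM}. For $d\geq2$ the energy is not displacement semiconvex \cite{HGBS}, so the general theory of \cite{AGS} gives no answer. Boufad\`ene and Vialard \cite{BV} showed that the energy distance has no spurious local minimizers in the Wasserstein topology. That topology allows a small amount of mass to jump a long way, which the flow cannot do. On the torus, Chizat, Colombo, Colombo and Fern\'andez-Real \cite{CCCF} proved global convergence in the Coulomb case $s=1$ and local convergence for $s>1$. They remark that locality might be necessary.

\medskip\noindent
The closest work is that of Rosenzweig, Slep\v{c}ev and Wang \cite{RSW}, who prove global well-posedness of \eqref{MMD} for $L^p$ densities with a finite first moment. For $q\geq1$ they show that every limit point of the flow is critical and that, under a moment condition, the only absolutely continuous critical point is the target. They leave open whether a density can approach a \emph{singular} critical point, and ask whether $L^p$ bounds hold uniformly in time. Models with unequal masses or exponents are studied in \cite{FHS}.

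\medskip\noindent
We show that smooth densities can approach singular states forever when $d+q>4$. Our examples have heavy tails. For $q\le1$ this causes no difficulty in \eqref{MMD}, which makes sense for all bounded probability densities. In particular, for $q=1$ the velocity is the difference of the spatial distribution functions of $\mu$ and $\nu$, a standard tool of moment-free statistics \cite{Koltchinskii}. However, our examples lie outside the class of \cite{RSW}, and \emph{we do not settle the question for data with finite moments}. In that class we prove only that the collapse can go on for an arbitrarily long time.

\medskip\noindent
The construction uses spherical shells. Their stability for repulsive-attractive potentials was analyzed by Balagu\'e, Carrillo, Laurent and Raoul \cite{BCLR1}, after work of Fellner and Raoul \cite{FR} in one dimension. We follow these papers in treating the shifting and the fattening of a shell separately. The new difficulty is that in \eqref{MMD} attraction and repulsion have the same kernel and the same total mass, so nothing confines the shell. We obtain confinement from a local \emph{deficit}. Suppose that a sphere encloses more of $\nu$ than of $\mu$, and that the resulting inward pull on a shell of $\mu$ is balanced by a thin ring of $\nu$ just outside it. If $d+q>4$, this shell is stable, and it stays stable when it carries a little extra mass. Each shell can therefore repay a small fraction of the deficit and pass the rest to a much larger shell. Infinitely many shells repay all of it.

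\medskip\noindent
{\it Outline of Paper.} The rest of this section contains the definitions, the main results and the properties of the kernel that we need. Section \ref{sec:WP} proves well-posedness without moment conditions. Section \ref{sec:shell} treats one shell, and Section \ref{sec:fail} combines infinitely many to prove the failure of convergence. Stable equilibria are the subject of Section \ref{sec:equil}. The kernel estimates are proved in the Appendix.

\subsection{Definitions and Assumptions}

Throughout, $d\geq2$ and $0<q<2$. We write $B_r$ for the ball of radius $r$ about the origin, $\jap{x}=(1+\abs{x}^2)^{1/2}$, and $f\lesssim g$ for $f\le Cg$. A density and the measure it defines share one symbol. A radial measure is identified with its image under $x\mapsto\abs{x}$. With $d\omega$ the uniform probability measure on the unit sphere, let
\begin{equation*}
k(r,R)=\int\abs{re_1-R\omega}^q\,d\omega,\qquad F(r,R)=\partial_rk(r,R).
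\end{equation*}
If $\mu$ and $\nu$ are radial, then $\vec v(x)=v(\abs{x})x/\abs{x}$, where
\begin{equation}\label{radvel}
v(r)=\int_{[0,\infty)}F(r,R)\,d(\mu-\nu)(R).
\end{equation}
By Lemma \ref{lem:F} below, this integral converges for all finite radial measures. When $q>1$ and the tails are heavy, the convolution \eqref{vel} need not converge absolutely. In that case we take \eqref{radvel} as its definition, which amounts to integrating over expanding balls.

\begin{definition}[Solution]
Let $\mu_0$ and $\nu$ be bounded probability densities. A \emph{solution} is a weakly continuous curve $(\mu_t)_{t\geq0}$ of probability densities, starting from $\mu_0$ and bounded in $L^\infty$ on finite time intervals, which satisfies \eqref{MMD} in the sense of distributions. If $q>1$, we also require $\nu$ and all $\mu_t$ to be radial.
\end{definition}

\begin{definition}[Stable Equilibrium]\label{def:stable}
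Let $\nu$ be a bounded radial probability density, and let $\mu$ be a radial probability measure with no atom at the origin. Let $\phi$ be a primitive of $-v$ on $(0,\infty)$. We call $\mu$ a \emph{stable equilibrium} if every $R>0$ in the support of $\mu$ is a local minimum point of $\phi$.
\end{definition}

\noindent
Here $\phi$ plays the role of the potential $K\ast(\mu-\nu)$. The condition is the usual necessary one for a local minimizer in the $\infty$-Wasserstein distance \cite{BCLR2}. The target itself always satisfies it.

\subsection{Summary of Results}

We first record that the problem is well posed in the class we use.

\begin{proposition}[Well-Posedness]\label{prop:WP}
Let $d+q>4$, and let $\mu_0,\nu$ be bounded radial probability densities. Then \eqref{MMD} has a unique solution. It is radial, and $\mu_t=(X_t)_\#\mu_0$, where the flow maps $X_t$ of $v$ are increasing homeomorphisms of $(0,\infty)$. For each $T$, the quantity $\abs{\partial_t\log X_t(a)}$ is bounded uniformly in $a>0$ and $t\le T$.
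\end{proposition}

\noindent
Our main result is the following.

\begin{theorem}[Failure of Global Convergence]\label{thm:main}
Let $d+q>4$. There is $\gamma_0>0$ such that, for every $\gamma\in(0,\gamma_0]$, there are smooth radial probability densities $\mu_0,\nu$ and constants $c,C,C_\alpha>0$ with the following properties.
\begin{itemize}
\item[(i)] Both densities are at least $c\jap{x}^{-d-\gamma}$, and $\abs{\partial^\alpha\mu_0}+\abs{\partial^\alpha\nu}\le C_\alpha\jap{x}^{-d-\gamma-\abs{\alpha}}$ for every multi-index $\alpha$. In particular, $C^{-1}\nu\le\mu_0\le C\nu$.
\item[(ii)] For every $t\geq0$ there is an annulus $A_t\subset B_C$, centered at the origin, such that
\begin{equation}\label{collapse}
\mu_t(A_t)\geq c,\qquad \textup{width}(A_t)\le Ce^{-ct}.
\end{equation}
\end{itemize}
Consequently, $\norm{\mu_t}_{L^p}$ grows exponentially for every $p>1$, and there is no sequence $t_n\to\infty$ along which $\mu_{t_n}$ converges weakly to $\nu$.
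\end{theorem}

\noindent
Truncating these data gives a statement within the class of \cite{RSW}.

\begin{theorem}[Long Collapse for Compactly Supported Data]\label{thm:compact}
Let $d+q>4$. There are constants $c,C,C_\alpha,\gamma>0$ with the following property. For every sufficiently large $L$ there are smooth radial probability densities $\mu_0,\nu$, supported in $B_L$, with
\begin{equation*}
C^{-1}\nu\le\mu_0\le C\nu,\qquad \abs{\partial^\alpha\mu_0}+\abs{\partial^\alpha\nu}\le C_\alpha\jap{x}^{-d-\gamma-\abs{\alpha}},
\end{equation*}
such that for every $0\le t\le cL^{2-q}$ there is a centered annulus $A_t\subset B_C$ satisfying \eqref{collapse}.
\end{theorem}

\noindent
For these data $\sup_t\norm{\mu_t}_{L^\infty}\geq c'\exp(c'L^{2-q})$. Hence no uniform-in-time $L^p$ bound can depend only on Sobolev norms of the data and on bounds for the ratio $\mu_0/\nu$. The next theorem shows that the restriction $d+q>4$ is intrinsic to radial traps.

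\begin{theorem}[Sharp Threshold for Radial Equilibria]\label{thm:sharp}
We have the following.
\begin{itemize}
\item[(i)] If $d+q>4$, then the target in Theorem \ref{thm:main} has a stable equilibrium which is carried by countably many concentric spheres. Each of their radii is a nondegenerate local minimum point of $\phi$.
\item[(ii)] If $d+q\le4$, then for every bounded radial target $\nu$, whatever its tails, the only stable equilibrium is $\nu$.
\end{itemize}
\end{theorem}

\begin{remark}
For the energy distance, Theorem \ref{thm:sharp} says that radial traps exist exactly when $d\geq4$. Part (ii) concerns equilibria only. We make no claim about convergence of the flow when $d+q\le4$.
\end{remark}

\subsection{Properties of the Radial Kernel}

The function $k$ is symmetric and homogeneous of degree $q$, and $F(r,0)=qr^{q-1}$. The three lemmas below are proved in the Appendix. The first needs no restriction on $d+q$.

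\begin{lemma}\label{lem:F}
The function $F$ is continuous on $(0,\infty)\times[0,\infty)$, and for a constant $c_{d,q}>0$,
\begin{equation}\label{flux}
F(r,R)=c_{d,q}\,r^{1-d}\int_{B_r}\abs{x-Re_1}^{q-2}dx,\qquad 0\le F(r,R)\lesssim r(r+R)^{q-2}.
\end{equation}
\end{lemma}

\noindent
The condition $d+q>4$ enters through the regularity of $k$ across the diagonal.

\begin{lemma}\label{lem:C3}
Let $d+q>4$. Then $k$ is $C^3$ on $[0,\infty)^2\setminus\{0\}$. With $G=F/r$ and $I=[1/2,2]$,
\begin{gather}
\abs{G}+\abs{r\partial_rG}+\abs{R\partial_RG}\lesssim(r+R)^{q-2},\label{Gbound}\\
\norm{F(\cdot,R)}_{C^1(I)}\lesssim(1+R)^{q-2},\qquad \norm{F(\cdot,R)-F(\cdot,R')}_{C^1(I)}\lesssim\abs{R-R'}.\label{Fbound}
\end{gather}
\end{lemma}

\begin{lemma}\label{lem:P}
Let $d+q>4$ and $P=-k_{rR}(1,1)$. Then $P>0$ and $k_{rrR}(1,1)=\frac{2-q}{2}P$.
\end{lemma}

\section{Well-Posedness}\label{sec:WP}

We argue with characteristics, as in \cite{BLR,RSW}. Using uniform norms avoids any moment condition.

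\begin{proof}[Proof of Proposition \ref{prop:WP}]
{\it Step 1: Existence.} We look for $X_t(a)=ae^{y_t(a)}$, with $y_t$ a bounded continuous function on $(0,\infty)$. The equation $\partial_tX=v(X)$ becomes
\begin{equation}\label{ode}
\partial_ty_t(a)=\int G(X_t(a),X_t(a'))\,d\mu_0(a')-\int G(X_t(a),R)\,d\nu(R).
\end{equation}
Since the densities are bounded and $-d<q-2<0$, the integral $\int R^{q-2}d(\mu_0+\nu)$ is finite. By \eqref{Gbound}, the right side of \eqref{ode} is therefore Lipschitz in $y$ on bounded sets, in the uniform norm. This gives a unique local solution with $y_0=0$.

Since $G\geq0$, we have $\partial_ty\geq-C_0$, where $C_0$ depends only on $\nu$. Thus $X_t(a)\geq ae^{-C_0t}$, and then \eqref{Gbound} gives $\partial_ty\lesssim e^{(2-q)C_0t}$. So the solution is global and $\partial_ty$ is bounded on finite time intervals.

Set $\mu_t=(X_t)_\#\mu_0$. By \eqref{Gbound}, $\abs{v/r}+\abs{\partial_rv}$ is bounded on finite time intervals, so $\vec v$ is Lipschitz. Its flow consists of bi-Lipschitz maps, which are increasing in the radial variable. Hence $\mu_t$ has a bounded density and is a solution.

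\medskip\noindent
{\it Step 2: Uniqueness.} By \eqref{Gbound}, any radial solution has a Lipschitz velocity which vanishes at the origin. It is therefore transported by its flow \cite[Section 8.1]{AGS}, and the flow solves \eqref{ode}. This proves uniqueness among radial solutions.

If $q\le1$, we must also consider solutions which are not radial. We use
\begin{equation*}
\abs{\nabla K(z)-\nabla K(z')}\lesssim\abs{z-z'}\left(\abs{z}^{q-2}+\abs{z'}^{q-2}\right),\qquad \sup_x\int\abs{x-y}^{q-2}d\mu(y)\lesssim1+\norm{\mu}_{L^\infty}.
\end{equation*}
The velocity of any solution is bounded, and these estimates show that it is Lipschitz. They also show that the flows $X,Y$ of two solutions satisfy $\abs{\partial_t(X_t-Y_t)}\le C(T)\norm{X_t-Y_t}_{L^\infty}$ on $[0,T]$. Gr\"onwall's inequality gives $X=Y$.
\end{proof}

\noindent
Multiplying $\mu_0$ and $\nu$ by the same constant only rescales time. We may therefore work with densities of equal finite mass and normalize at the end.

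\section{Stability of a Single Shell}\label{sec:shell}

In this section and the next, $d+q>4$. Place a unit mass of $\nu$ at the origin, a mass $m$ of $\mu$ at radius $1$, and a mass $m$ of $\nu$ at radius $1+\delta$. The resulting velocity is
\begin{equation*}
V(x)=-qx^{q-1}+m\big(F(x,1)-F(x,1+\delta)\big).
\end{equation*}

\begin{lemma}[A Stable Shell]\label{lem:V}
There are $\delta\in(0,1/4)$, $m\geq1$ and $\kappa>0$ such that $V(1)=0$ and $V'(1)=-2\kappa$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:P}, $F(1,1)-F(1,1+\delta)=P\delta+o(\delta)$ is positive for small $\delta$. Let $m$ be $q$ divided by this number. Then $V(1)=0$, and $m\delta\to q/P$ as $\delta\to0$. Since $k$ is $C^3$,
\begin{align*}
V'(1)&=-q(q-1)+m\big(k_{rr}(1,1)-k_{rr}(1,1+\delta)\big)\\
&\longrightarrow-q(q-1)-\frac qP\,k_{rrR}(1,1)=-q(q-1)-\frac{q(2-q)}2=-\frac{q^2}2.
\end{align*}
Any sufficiently small $\delta$ will do.
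\end{proof}

\begin{remark}
The lemma fails at the threshold. If $d=3$ and $q=1$, then $F(r,R)=2r/(3R)$ for $r\le R$. In that case $V(1)=0$ forces $V'(1)=1$, for every $\delta>0$.
\end{remark}

\noindent
We fix $\delta$, $m$ and $\kappa$ from now on. The next lemma allows the shell to have a small thickness and to feel a small external field.

\begin{lemma}[Perturbed Shell]\label{lem:pert}
There are $\eta\in(0,1/4)$ and $\epsilon>0$ with the following property. Let $\pi$ be a probability measure on $J=[1-\eta,1+\eta]$ with mean $1+\bar\xi$, let $\norm{e}_{C^1(J)}\le\epsilon$, and set
\begin{equation}\label{w}
w(x)=V(x)+m\int\big(F(x,y)-F(x,1)\big)\,d\pi(y)+e(x).
\end{equation}
Then for all $x\in J$,
\begin{equation}\label{wbounds}
\abs{w(x)+2\kappa(x-1)+mP\bar\xi}\le\frac{\kappa\eta}6,\qquad w'(x)\le-\kappa.
\end{equation}
\end{lemma}

\begin{proof}
The functions $V$ and $F$ are $C^2$ near $1$ and $(1,1)$ respectively. For $x,y\in J$, Taylor's formula gives
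\begin{align*}
V(x)&=-2\kappa(x-1)+O(\eta^2),& F(x,y)-F(x,1)&=-P(y-1)+O(\eta^2),\\
V'(x)&=-2\kappa+O(\eta),& \partial_xF(x,y)-\partial_xF(x,1)&=O(\eta).
\end{align*}
So the left side of the first inequality in \eqref{wbounds} is at most $C\eta^2+\epsilon$, and $w'\le-2\kappa+C\eta+\epsilon$, with $C$ independent of $\eta$. Choose $\eta$ with $C\eta\le\kappa/12$, and take $\epsilon=\kappa\eta/12$.
\end{proof}

\section{Failure of Convergence}\label{sec:fail}

\subsection{Construction of the Data}

Let $0<\tau\le\eta/12$ and $\lambda\geq4$ be parameters, to be fixed in Lemma \ref{lem:screen}. Let $\gamma_0=\tau/\log\lambda$ and $0<\gamma\le\gamma_0$. The radii and the deficits are
\begin{equation*}
R_0=0,\qquad R_j=\lambda^j,\qquad \beta_j=\lambda^{-\gamma(j-1)}\qquad(j\geq1).
\end{equation*}
By the choice of $\gamma_0$,
\begin{equation}\label{beta}
0<\beta_j-\beta_{j+1}\le\tau\beta_j,\qquad \beta_j\le2\beta_{j+1}.
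\end{equation}
Choose smooth radial probability densities $g_0$, $\psi$ and $\psi_\delta$, supported in $B_1$, in $\{\abs{\abs{x}-1}\le\tau\}$ and in $\{\abs{\abs{x}-1-\delta}\le\tau\}$ respectively. For $j\geq1$ define the shells and the rings
\begin{equation*}
f_j(x)=(m\beta_j+\beta_j-\beta_{j+1})R_j^{-d}\psi(x/R_j),\qquad g_j(x)=m\beta_jR_j^{-d}\psi_\delta(x/R_j).
\end{equation*}
To make the densities positive we add a background $b=b_0\jap{x}^{-d-\gamma}$. Let $b_j$ be its restriction to $\{R_{j-1}<\abs{x}\le R_j\}$. We take the constant $b_0>0$ so small that $b_j$ has mass at most $\tau\beta_j$ for all $j\geq1$. This is possible because, for $j\geq2$, that mass is at most $Cb_0\beta_j\log\lambda$. Set
\begin{equation}\label{data}
\mu_0=\sum_{j\geq1}f_j+b,\qquad \nu=g_0+\sum_{j\geq1}g_j+b.
\end{equation}
The two masses are finite, and they are equal because $\sum_j(\beta_j-\beta_{j+1})=\beta_1=1$. Since $\beta_j=\lambda^\gamma R_j^{-\gamma}$, the bounds in Theorem \ref{thm:main}(i) hold.

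\medskip\noindent
We also need \emph{truncated data} of order $N\geq1$. In \eqref{data}, replace $f_{N+1}$ by $\beta_{N+1}R_{N+1}^{-d}\psi(\cdot/R_{N+1})$, set $f_j=0$ for $j>N+1$, and set $g_j=0$ for $j>N$. Multiply $b$ by $\chi(\cdot/R_{N+1})$, where $\chi$ is a fixed smooth radial cutoff which equals $1$ on $B_2$ and vanishes outside $B_3$. The two masses are again equal. The ratio and derivative bounds of Theorem \ref{thm:compact} hold uniformly in $N$, because all shells and rings lie in the region where the background has not been cut. We refer to \eqref{data} itself as the case $N=\infty$.

\subsection{Screening}

The following lemma says that each shell sees the smaller scales as a point deficit, and hardly sees the larger scales at all.

\begin{lemma}[Screening]\label{lem:screen}
One can fix $\tau$ and $\lambda$, depending only on $d$ and $q$, so that the following holds for all $\gamma\le\gamma_0$, all $N\le\infty$ and all integers $1\le j\le N$. Let $\tilde\mu=\sum_{i\geq1}(\tilde f_i+\tilde b_i)$, where $\tilde f_i$ and $\tilde b_i$ are nonnegative radial measures with the same masses as $f_i$ and $b_i$. Suppose that:
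\begin{itemize}
\item[\textbf{(S1)}] for $i\le j$, $\tilde f_i$ is carried by $R_iJ$ and $\tilde b_i$ by $[0,2R_i]$;
\item[\textbf{(S2)}] for $i>j$, $\tilde f_i$ is carried by $[R_i/2,\infty)$ and $\tilde b_i$ by $[R_{i-1}/2,\infty)$.
\end{itemize}
Let $v$ be the velocity \eqref{radvel} generated by $\tilde\mu-\nu$. Let $\pi$ be the image of $\tilde f_j$ under $R\mapsto R/R_j$, normalized to have mass one. Then
\begin{equation*}
w_j(x)=\beta_j^{-1}R_j^{1-q}\,v(R_jx)
\end{equation*}
has the form \eqref{w} with $\norm{e}_{C^1(J)}\le\epsilon$. In particular, it satisfies \eqref{wbounds}.
\end{lemma}

\begin{proof}
By homogeneity, $w_j(x)=\beta_j^{-1}\int F(x,R/R_j)\,d(\tilde\mu-\nu)(R)$. Let $\theta\tilde f_j$ be the multiple of $\tilde f_j$ with mass $m\beta_j$. We write $\tilde\mu-\nu=\sigma_1+\sigma_2+\sigma_3+\sigma_4$, where
\begin{align*}
\sigma_1&=-g_0+\sum_{1\le i<j}(\tilde f_i-g_i+\tilde b_i-b_i),& \sigma_2&=\theta\tilde f_j-g_j,\\
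\sigma_3&=(1-\theta)\tilde f_j+\sum_{i=j}^{j+1}(\tilde b_i-b_i),& \sigma_4&=\sum_{i>j}(\tilde f_i-g_i+\tilde b_{i+1}-b_{i+1}).
\end{align*}
All errors below are measured in $C^1(J)$. Their constants depend only on $d$, $q$ and $m$.

The total mass of $\sigma_1$ is exactly $-1+\sum_{1\le i<j}(\beta_i-\beta_{i+1})=-\beta_j$. Its $i$-th term is carried by $[0,2R_i]$ and has total variation at most $C\beta_i$. By \eqref{beta} we have $\beta_i\le2^{j-i}\beta_j$, so
\begin{equation*}
\frac1{\beta_jR_j}\int R\,d\abs{\sigma_1}\lesssim\sum_{l\geq1}(2/\lambda)^l\lesssim\lambda^{-1}.
\end{equation*}
By the second bound in \eqref{Fbound}, $\sigma_1$ contributes $-F(x,0)+O(\lambda^{-1})$ to $w_j$.

By the same bound, $\sigma_2$ contributes
\begin{equation*}
m\int F(x,y)\,d\pi(y)-mF(x,1+\delta)+O(\tau).
\end{equation*}

The measure $\sigma_3$ has total variation at most $5\tau\beta_j$. By the first bound in \eqref{Fbound}, it contributes $O(\tau)$.

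The $i$-th term of $\sigma_4$ is carried by $[R_i/2,\infty)$ and has total variation at most $C\beta_j$. Hence the contribution of $\sigma_4$ is at most $C\sum_{l\geq1}\lambda^{(q-2)l}\lesssim\lambda^{q-2}$.

Adding the four contributions and recalling that $F(x,0)=qx^{q-1}$, we obtain \eqref{w} with
\begin{equation*}
\norm{e}_{C^1(J)}\le C(\tau+\lambda^{-1}+\lambda^{q-2}).
\end{equation*}
This is at most $\epsilon$ when $\tau$ is small and $\lambda$ is large.
\end{proof}

\subsection{Trapping: Theorems \ref{thm:main} and \ref{thm:compact}}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:compact}]
Let $X_t$ be the flow for the data of order $N\le\infty$, and let $Z_N$ be their common mass. Note that $1\le Z_N\le Z_\infty$. Set $T_\infty=\infty$.

\medskip\noindent
{\it Step 1: The outer mass when $N<\infty$.} By \eqref{flux} we have $v(r)\geq-CZ_\infty r^{q-1}$, so $\partial_t(X_t^{2-q})\geq-CZ_\infty$. Hence there is $c_1>0$, independent of $N$, such that
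\begin{equation}\label{outer}
X_t(a)\geq\tfrac12R_{N+1}\qquad\text{for }a\geq\tfrac34R_{N+1}\text{ and }t\le T_N:=c_1R_{N+1}^{2-q}.
\end{equation}

\noindent
{\it Step 2: All shells stay in place.} For $j\le N$ and $a\in R_j[1-\tau,1+\tau]$, put $\xi_j(a,t)=X_t(a)/R_j-1$. Initially $\abs{\xi_j}\le\eta/12$. Suppose that
\begin{equation}\label{boot}
\abs{\xi_j(a,t)}\le\eta\qquad\text{for all such $j$ and $a$, and all }t\le T,
\end{equation}
where $T\le T_N$ is finite. We claim that the same bound then holds with $\eta/4$ in place of $\eta$.

Let $\tilde f_i$ and $\tilde b_i$ be the images of $f_i$ and $b_i$ under $X_t$. Since $X_t$ is increasing, $\tilde b_i$ lies between $X_t(R_{i-1})$ and $X_t(R_i)$, where $X_t(0)=0$. Together with \eqref{outer} and \eqref{boot}, this gives \textbf{(S1)} and \textbf{(S2)} for every $j\le N$.

Fix $j$ and use the time variable $s=\beta_jR_j^{q-2}t$, so that $\partial_s\xi_j=w_j(1+\xi_j)$. Let a bar denote the average in $a$ with respect to the normalized measure $f_j$. By Lemma \ref{lem:screen},
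\begin{equation*}
\partial_s\xi_j=-2\kappa\xi_j-mP\bar\xi_j+E,\qquad\abs{E}\le\kappa\eta/6.
\end{equation*}
The mean and the deviation from the mean therefore satisfy
\begin{equation*}
\partial_s\bar\xi_j=-(2\kappa+mP)\bar\xi_j+\bar E,\qquad \partial_s(\xi_j-\bar\xi_j)=-2\kappa(\xi_j-\bar\xi_j)+E-\bar E.
\end{equation*}
Since $P>0$, the first equation preserves the bound $\abs{\bar\xi_j}\le\eta/12$. The second preserves the bound $\abs{\xi_j-\bar\xi_j}\le\eta/6$. Both bounds hold initially, so $\abs{\xi_j}\le\eta/4$, as claimed.

By Proposition \ref{prop:WP}, $\log X_t(a)$ is locally Lipschitz in $t$, uniformly in $a$. The improved bound therefore extends \eqref{boot} beyond $T$ for all $j$ at once. It follows that \eqref{boot} holds up to time $T_N$.

\medskip\noindent
{\it Step 3: Collapse.} By the second inequality in \eqref{wbounds}, any two particles of the $j$-th shell satisfy
\begin{equation}\label{contract}
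\abs{X_t(a)-X_t(a')}\le\abs{a-a'}\exp\big(-\kappa\beta_jR_j^{q-2}t\big)\qquad(t\le T_N).
\end{equation}
Let $A_t$ be the image of the annulus $\{\abs{\abs{x}-R_1}\le\tau R_1\}$ under the flow. It lies in $B_{2R_1}$, has mass at least $m$, and has exponentially small width.

Now divide the data by $Z_N$. This changes masses and times by a factor which is bounded above and below independently of $N$. We obtain \eqref{collapse} for all $t\geq0$ if $N=\infty$, and for $t\le cR_{N+1}^{2-q}$ otherwise. Theorem \ref{thm:compact} follows on taking the largest $N$ with $3R_{N+1}<L$.

Finally, let $N=\infty$. H\"older's inequality gives $\norm{\mu_t}_{L^p}\geq c\abs{A_t}^{1/p-1}$, which grows exponentially. Any sequence $t_n\to\infty$ has a subsequence along which the annuli $A_{t_n}$ shrink to a sphere. Every weak limit of $\mu_{t_n}$ gives this sphere mass at least $c$, and so differs from $\nu$.
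\end{proof}

\begin{remark}
When $N=\infty$, \eqref{contract} shows that every shell collapses. The shells carry more than half of the total mass.
\end{remark}

\begin{remark}
When $N=\infty$ and $\gamma<q/2$, the discrepancy of our data is infinite. Indeed, testing $\mu_0-\nu$ against $\chi(\cdot/R_j)$ gives $\norm{\mu_0-\nu}_{\dot H^{-(d+q)/2}}\gtrsim\beta_{j+1}R_j^{q/2}$, which tends to infinity. This is why the proof uses the scales one at a time and makes no use of \eqref{energy}.
\end{remark}

\section{Stable Equilibria}\label{sec:equil}

\subsection{Existence: $d+q>4$}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Take $N=\infty$. For $\xi\in Q=[-\eta,\eta]^{\mathbb N}$, let $\mu^\xi$ be the measure which spreads the combined mass of $f_j$ and $b_j$ uniformly over the sphere of radius $R_j(1+\xi_j)$, for each $j\geq1$. Conditions \textbf{(S1)} and \textbf{(S2)} hold for every $j$. By Lemma \ref{lem:screen},
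\begin{equation*}
w_j(1+\xi_j)=-(2\kappa+mP)\xi_j+E_j(\xi),\qquad\abs{E_j(\xi)}\le\kappa\eta/6.
\end{equation*}
By Lemma \ref{lem:F} and dominated convergence, each $E_j$ is continuous in the product topology. Thus $\xi\mapsto\big(E_j(\xi)/(2\kappa+mP)\big)_j$ is a continuous map of the compact convex set $Q$ into itself. It has a fixed point by the Schauder--Tychonoff theorem.

At the fixed point, $w_j(1+\xi_j)=0$ and $w_j'(1+\xi_j)\le-\kappa$ for all $j$. Hence $\phi'=0$ and $\phi''>0$ at every radius in the support of $\mu^\xi$. Dividing by the total mass finishes the proof.
\end{proof}

\subsection{Rigidity: $d+q\le4$}

Let $U^\mu=\abs{x}^{q-2}\ast\mu$. This is the Riesz potential of order $\alpha=d+q-2$, and now $0<\alpha\le2$ and $\alpha<d$. We use the following classical facts from \cite[Chapters I and II]{Landkof}. In them, $\mu$ and $\nu$ are finite nonnegative measures of finite energy, meaning that $\int U^\mu d\mu$ and $\int U^\nu d\nu$ are finite.
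\begin{itemize}
\item[\textbf{(P1)}] (Domination principle.) If $U^\mu\le U^\nu$ holds $\mu$-almost everywhere, then it holds everywhere.
\item[\textbf{(P2)}] If $U^\mu=U^\nu$ almost everywhere, or if $\int(U^\nu-U^\mu)\,d(\nu-\mu)\le0$, then $\mu=\nu$.
\item[\textbf{(P3)}] A closed ball carries an equilibrium measure $\varpi$, whose potential equals $1$ on the ball and is less than $1$ outside. It is absolutely continuous if $\alpha<2$, and uniform on the boundary sphere if $\alpha=2$.
\end{itemize}
The first step of the proof, which reads off the sign of $\Delta\phi$ on the support, is taken from \cite{BCLR2}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
Let $\mu$ be a stable equilibrium. By \eqref{flux},
\begin{equation}\label{gauss}
r^{d-1}v(r)=c_{d,q}\int_{B_r}(U^\mu-U^\nu)\,dx.
\end{equation}
The function $v$ is continuous, and it vanishes at each radius $R>0$ in the support of $\mu$. The potential $U^\nu$ is bounded and continuous, and $U^\mu$ is lower semicontinuous.

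Suppose that $U^\mu>U^\nu$ at such a radius $R$. Then the same holds nearby, and by \eqref{gauss} the function $r^{d-1}v$ is strictly increasing near $R$. This makes $R$ a strict local maximum point of $\phi$, contrary to Definition \ref{def:stable}. Therefore $U^\mu\le U^\nu$ holds $\mu$-almost everywhere, and in particular $\mu$ has finite energy. By \textbf{(P1)}, the function $u=U^\nu-U^\mu$ is nonnegative everywhere.

Now \eqref{gauss} shows that $u=0$ almost everywhere in $B_R$, for every $R$ in the support of $\mu$. If the support is unbounded, then $\mu=\nu$ by \textbf{(P2)}.

Otherwise let $R$ be the largest radius in the support, and let $\varpi$ be the equilibrium measure of $\overline{B_R}$. We have $\int u\,d\varpi=0$. For $\alpha<2$ this holds because $\varpi$ is absolutely continuous. For $\alpha=2$ it holds because the Newtonian potential of a radial measure is continuous away from the origin. Hence
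\begin{equation*}
0=\int U^\varpi\,d(\nu-\mu)=\int(U^\varpi-1)\,d\nu,
\end{equation*}
and by \textbf{(P3)}, $\nu$ is carried by $\overline{B_R}$. Since $\nu$ has a density, $\int u\,d\nu=0$. Thus $\int u\,d(\nu-\mu)=-\int u\,d\mu\le0$, and \textbf{(P2)} gives $\mu=\nu$.
\end{proof}

\section{Conclusion}

Smoothness, positivity and a bounded density ratio do not guarantee that an MMD flow with an energy kernel reaches its target. The obstruction we found is a family of shells, each held in place by mass that is missing from the region it encloses. Such shells are stable once the radial kernel is three times continuously differentiable, that is, when $d+q>4$. For $d+q\le4$ there is no radial trap of any kind. For the energy distance the transition lies between dimensions three and four. Our construction needs infinitely many scales and a small tail exponent $\gamma$. We have not determined the largest admissible $\gamma$, nor whether the energy distance flow in dimension four can be trapped forever when the data have finite moments.

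\section{Appendix}

For $r,R\geq0$ and $\abs{\omega}=1$, write $\rho=\abs{re_1-R\omega}$. Since $\abs{e_1-\omega}\le2$,
\begin{equation}\label{rho}
\rho^2=(r-R)^2+rR\abs{e_1-\omega}^2\geq\tfrac14(r+R)^2\abs{e_1-\omega}^2.
\end{equation}
A derivative of $\rho^q$ of order $l$ in $(r,R)$ is bounded by $C\rho^{q-l}$. Moreover, $\abs{e_1-\omega}^{q-l}$ is integrable on the sphere when $d+q>l+1$. By \eqref{rho} and dominated convergence, whenever $d+q>l+1$ the function $k$ is $C^l$ on $[0,\infty)^2\setminus\{0\}$, we may differentiate under the integral, and
\begin{equation}\label{kder}
\abs{\partial^\alpha k(r,R)}\lesssim(r+R)^{q-\abs{\alpha}}\qquad(\abs{\alpha}\le l).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:F}]
Continuity is the case $l=1$ above. By symmetry, $k(r,R)$ is the mean of $\abs{x-Re_1}^q$ over the sphere $\abs{x}=r$. Since $\Delta\abs{x}^q=q(d+q-2)\abs{x}^{q-2}$, the divergence theorem gives the formula in \eqref{flux}. If $R\geq2r$, the integral in that formula is at most $Cr^dR^{q-2}$. If $R\le2r$, it is at most $\int_{B_{3r}}\abs{x}^{q-2}dx\lesssim r^{d+q-2}$. This proves the upper bound.
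\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C3}]
We take $l=3$ above. The bounds \eqref{Fbound} follow from \eqref{flux} and \eqref{kder}. So do the bounds on $G$ and on $r\partial_rG=k_{rr}-G$. It remains to estimate $R\partial_RG=(R/r)k_{rR}$. For $r\geq R$ we use \eqref{kder} directly. For $r\le R$, note that $F(0,R)=0$ for all $R>0$, so that $k_{rR}(0,R)=0$. The bound on $k_{rrR}$ then gives $\abs{k_{rR}(r,R)}\lesssim rR^{q-3}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:P}]
Let $t=e_1\cdot\omega$, so that $\rho^2=r^2+R^2-2rRt$. Then
\begin{equation*}
\partial_r\partial_R\,\rho^q=-qt\rho^{q-2}+q(q-2)\rho^{q-4}(r-Rt)(R-rt).
\end{equation*}
At $r=R=1$ we have $1-t=\rho^2/2$, and so
\begin{equation*}
P=q\int t\rho^{q-2}\,d\omega+\frac{q(2-q)}4\int\rho^q\,d\omega.
\end{equation*}
The first integral is positive, because $\rho^{q-2}$ increases with $t$ and the distribution of $t$ is symmetric. Hence $P>0$.

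The function $k_{rR}$ is $C^1$, symmetric and homogeneous of degree $q-2$. Euler's identity at $(1,1)$ gives $2k_{rrR}(1,1)=(q-2)k_{rR}(1,1)=(2-q)P$.
\end{proof}

\end{document}
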